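\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem-main}{Theorem}
\newtheorem{corollary-main}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\Gamma}
\newcommand{\Ga}{\Gamma_\alpha}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PB}{\overline{\mathcal{P}}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Bounded remainder polytopes]{Bounded remainder polytopes and the completeness of Hadwiger invariants}
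\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polytope in $\R^d$ is a bounded remainder set for the irrational rotation by $\alpha$ if and only if its Hadwiger invariants with respect to $\Z\alpha+\Z^d$ vanish. We also determine all the convex bounded remainder sets, in every dimension.

Then we answer the question of Grepstad and Lev whether the Hadwiger invariants are complete for every group of translations. They are complete for all dense groups with $d+1$ generators, but for each $d\geq2$ they fail for a dense group with $d+2$ generators. For some groups no system of real-valued invariants is complete. An exact criterion is obtained for all subgroups of the plane, and for all groups in general position in $\R^d$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\alpha\in\R^d$ be an \emph{irrational vector}, that is, $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Q$, and put $\Ga=\Z\alpha+\Z^d$. To a bounded measurable set $S\subset\R^d$ we attach the function $\chi_S(x)=\sum_{m\in\Z^d}\1_S(x+m)$ on the torus $\T^d=\R^d/\Z^d$. One calls $S$ a \emph{bounded remainder set} (BRS) if for some constant $C$,
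\[
\Big|\sum_{k=0}^{n-1}\chi_S(x+k\alpha)-n\mes S\Big|\leq C\qquad\text{for all $n$ and a.e.\ $x$.}
\]

By the work of Hecke \cite{hecke}, Ostrowski \cite{ostrowski} and Kesten \cite{kesten}, an interval is a BRS exactly when its length lies in $\Z\alpha+\Z$. Oren \cite{oren} settled the case of finite unions of intervals. Early examples in higher dimensions are due to Sz\"usz \cite{szusz} and Liardet \cite{liardet}. Grepstad and Lev \cite{GL} proved that every parallelepiped spanned by vectors of $\Ga$ is a BRS, and that the Riemann measurable BRS are precisely the sets which can be cut and rearranged into such a parallelepiped by translations from $\Ga$. Etkind, Grepstad, Kolountzakis and Lev \cite{EGKL} extended the latter result to all measurable sets.

These results do not tell us how to recognize a bounded remainder polytope, as there are infinitely many dissections to try. For this purpose, \emph{Hadwiger invariants} $H_\Phi(S,\G)$ relative to an arbitrary subgroup $\G\subset\R^d$ were introduced in \cite{GL}. They are indexed by flags $\Phi$ of affine subspaces, and each of them is a signed sum of volumes of faces of $S$ (see \S\ref{sec:had}). It was shown in \cite{GL} that their vanishing for $\G=\Ga$ is necessary for bounded remainder. Sufficiency was established there for $d=1$ and for convex polygons, and was left open otherwise. Our first result proves it for all polytopes, convex or not.

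\begin{theorem-main}\label{thm:poly}
For a polytope $S\subset\R^d$ the following are equivalent:
\begin{enumerate}
\item $S$ is a bounded remainder set;
\item $H_\Phi(S,\Ga)=0$ for every flag $\Phi$;
\item for every hyperplane $W$, with unit normal $\nu$, and almost every $x\in W$, the orbit $x+\Ga$ has as many points on the facets of $S$ with outer normal $\nu$ as on the facets with outer normal $-\nu$.
\end{enumerate}
\end{theorem-main}

Here a facet is a $(d-1)$-dimensional face, and the two numbers in (iii) are always finite. Note that (ii) consists of finitely many conditions, since only the flags spanned by faces of $S$ need to be checked.

\subsection{}
Next we describe the convex bounded remainder sets. No regularity of the boundary is assumed.

\begin{theorem-main}\label{thm:convex}
A convex body in $\R^d$ is a bounded remainder set if and only if it is a centrally symmetric polytope with centrally symmetric facets, and each pair $F,F'$ of opposite facets has the following property. There is $\gamma\in\Ga$ such that $F'+\gamma$ lies in the hyperplane $W$ of $F$, and
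\begin{equation}\label{eq:facets}
\sum_{\lambda\in L}\1_F(x+\lambda)=\sum_{\lambda\in L}\1_{F'+\gamma}(x+\lambda)\qquad\text{for a.e.\ }x\in W,
\end{equation}
where $L$ is the (discrete) group of the vectors in $\Ga$ parallel to $W$.
\end{theorem-main}

For convex polygons this is \cite[Theorem 3]{GL}. The theorem shows in particular that for $d\geq2$ a ball is not a BRS, whatever its radius and the vector $\alpha$ may be. Another consequence is the following statement, previously known for $d\leq3$ \cite[Corollaries 1 and 4]{GL}. Its counterpart for multiple lattice tilings is due to Gravin, Robins and Shiryaev \cite{GRS}.

\begin{corollary-main}\label{cor:vertices}
A convex polytope in $\R^d$ with vertices in $\Ga$ is a bounded remainder set if and only if it is centrally symmetric and has centrally symmetric facets.
\end{corollary-main}

The passage from convex bodies to polytopes rests on a version of condition (iii) which makes sense for all Riemann measurable sets, that is, bounded sets with boundary of measure zero. We call a function \emph{locally constant} on an open set if it is a.e.\ constant in some neighborhood of each point.

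\begin{theorem-main}\label{thm:local}
A Riemann measurable set $S$ is a bounded remainder set if and only if there is a nonempty open set $O\subset\T^d$ such that for every $n\geq1$ the function $\sum_{k=1}^n\chi_S(x+k\alpha)$ is locally constant on $O\cap(O-n\alpha)$.
\end{theorem-main}

On the way we answer a question from \cite[\S7.4]{GL}, where the case $f=\chi_S$ was known \cite[Theorem 6]{GL}.

\begin{theorem-main}\label{thm:riemann}
Let $f$ be a real Riemann integrable function on $\T^d$ such that the sums $\sum_{k=0}^{n-1}f(x+k\alpha)-n\int f$ are a.e.\ bounded by a constant. Then $f(x)-\int f=g(x)-g(x-\alpha)$ a.e.\ for some Riemann integrable function $g$.
\end{theorem-main}

\subsection{}
Theorem \ref{thm:poly} belongs to a more general problem. Let $\G$ be any subgroup of $\R^d$. Two polytopes are \emph{$\G$-equidecomposable} if one can be cut into finitely many polytopes whose translates by vectors from $\G$ form, up to measure zero, a partition of the other. The Hadwiger invariants are \emph{complete} for $\G$ if any two polytopes with the same volume and the same invariants $H_\Phi(\cdot,\G)$ are $\G$-equidecomposable.

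Completeness for $\G=\R^d$ is a classical theorem, due to Hadwiger and Glur \cite{HG} for $d=2$, to Hadwiger \cite{hadwiger} for $d=3$, and to Jessen and Thorup \cite{JT} and Sah \cite{sah} in general. Grepstad and Lev \cite[\S7.1]{GL} asked whether it holds for every $\G$. Lev and Liu \cite{LL} proved it for lattices and noted that the general case remained open; see also \cite{KKT} for a topological treatment of lattice invariant valuations.

The answer depends on the relations among the determinants of vectors from $\G$. Let $\ext^d\G$ be the exterior power of $\G$ over $\Z$, and let $N(\G)$ be its subgroup generated by the products $u_1\wedge\dots\wedge u_d$ whose factors are linearly dependent over $\R$. The determinant induces a homomorphism
\[
\det:D(\G)\to\R,\qquad D(\G):=\ext^d\G\,/\,N(\G).
\]
We say that $\G$ is in \emph{general position} if any $k\leq d$ vectors of $\G$ which are linearly independent over $\Q$ are also linearly independent over $\R$.

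\begin{theorem-main}\label{thm:complete}
Let $\G$ be any subgroup of $\R^2$, or a subgroup of $\R^d$ in general position. Then the Hadwiger invariants are complete for $\G$ if and only if $\det:D(\G)\to\R$ is injective.
\end{theorem-main}

\begin{corollary-main}\label{cor:complete}
The Hadwiger invariants are complete for the following groups:
\begin{enumerate}
\item every dense subgroup of $\R^d$ generated by $d+1$ vectors, and in particular $\Ga$;
\item the group generated by $u_1,\dots,u_n$, for each $n\geq d$ and almost every choice of these vectors in $\R^d$;
\item $Ru+Rv\subset\R^2$, where $R$ is a subring of $\R$ and $u,v$ is a basis of $\R^2$.
\end{enumerate}
\end{corollary-main}

In general, however, the answer is negative, and by (i) the number $d+2$ below cannot be lowered.

\begin{theorem-main}\label{thm:counter}
Let $d\geq2$.
\begin{enumerate}
\item There is a dense subgroup of $\R^d$, generated by $d+2$ vectors, for which the Hadwiger invariants are not complete.
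\item There are a finitely generated dense subgroup $\G\subset\R^d$ and two boxes $A,B$ which are not $\G$-equidecomposable, while the union of two disjoint $\G$-translates of $A$ is $\G$-equidecomposable to the union of two disjoint $\G$-translates of $B$.
\end{enumerate}
\end{theorem-main}

For example, if $\G$ is generated by $\Z^2$, $(\sqrt2,\sqrt3)$ and $(\sqrt5,\sqrt2)$, then the rectangles $[0,\sqrt2]\times[0,1]$ and $[0,1]\times[0,\sqrt2]$ have the same area and Hadwiger invariants, but are not $\G$-equidecomposable. Part (ii) shows that the failure cannot always be repaired by adding new real-valued additive invariants, since every such invariant takes the same value on $A$ and $B$.

\subsection{}
The main step is to identify the classes of polytopes with vanishing Hadwiger invariants with the elements of $D(\G)$. We do this by group homology, which is a standard tool in the theory of scissors congruence, see Dupont \cite{dupont}. The closest earlier computation is that of the cohomology of cut-and-project tilings by Forrest, Hunton and Kellendonk \cite{FHK} and by G\"ahler, Hunton and Kellendonk \cite{GHK}. They use a complex of polytope modules attached to finitely many orbits of hyperplanes, and exterior powers and torsion both appear in their results. We adapt their method to the family of all hyperplanes. To obtain actual dissections we use an argument of Zylev \cite{zylev}.

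Section \ref{sec:prelim} contains the definitions. Theorem \ref{thm:poly} is proved in \S\ref{sec:kernel}, Theorems \ref{thm:convex}--\ref{thm:riemann} in \S\ref{sec:convex}, and Theorems \ref{thm:complete} and \ref{thm:counter} in \S\ref{sec:complete}. We close in \S\ref{sec:remarks} with some remarks and with the case that remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Known results on bounded remainder sets}
We shall use the following facts from \cite{GL}.

\begin{theorem}[Grepstad--Lev]\label{thm:GL}
\leavevmode
\begin{enumerate}
\item For a bounded measurable function $f$ on $\T^d$, the sums $\sum_{k=0}^{n-1}f(x+k\alpha)-n\int f$ are a.e.\ bounded by a constant if and only if $f(x)-\int f=g(x)-g(x-\alpha)$ a.e.\ for some $g\in L^\infty(\T^d)$.
\item A parallelepiped spanned by vectors of $\Ga$ is a BRS.
\item If a polytope $S$ is a BRS, then $H_\Phi(S,\Ga)=0$ for all flags $\Phi$.
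\item If a convex polytope is a BRS, then it is centrally symmetric and has centrally symmetric facets.
\end{enumerate}
\end{theorem}

Part (i) is Proposition 2.3 of \cite{GL}, as extended in \S7.4 there. The other parts are Theorems 1, 5.1 and 4 of that paper. The function $g$ in (i) is called a \emph{transfer function}.

\subsection{Polytope groups and polyhedral chains}
A polytope in a $k$-dimensional affine subspace $V\subset\R^d$ is a finite union of $k$-dimensional simplices in $V$. Let $\PP(V)$ be the additive group generated by the indicator functions of these polytopes, where functions equal a.e.\ on $V$ are identified. If $V$ is a point then $\PP(V)=\Z$.

Fix a subgroup $\G\subset\R^d$, and write $\tau_\gamma f(x)=f(x-\gamma)$ and
\[
\G_V=\{\gamma\in\G: V+\gamma=V\}.
\]
Let $\PB(V)$ be the quotient of $\PP(V)$ by the subgroup generated by all $f-\tau_\gamma f$ with $\gamma\in\G_V$. The class of $f$ is denoted by $[f]$, and we write $[S]$ for $[\1_S]$. Integration over $V$ defines a homomorphism $\vol:\PB(V)\to\R$. Clearly, $\G$-equidecomposable polytopes have the same class in $\PB(\R^d)$.

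A discrete group $L$ of translations of $V$ has a fundamental domain $Q$ which is the product of a parallelepiped and an affine subspace. Cutting along the translates of $Q$ gives
\begin{equation}\label{eq:induced}
\PP(V)=\bigoplus_{\lambda\in L}\tau_\lambda\PP(Q),
\end{equation}
where $\PP(Q)$ consists of the elements supported in $Q$. This implies

\begin{lemma}\label{lem:period}
If $\G_V$ is discrete and $f\in\PP(V)$, then $[f]=0$ if and only if $\sum_{\gamma\in\G_V}\tau_\gamma f=0$ a.e.\ on $V$.
\end{lemma}

Orient all the affine subspaces in a translation invariant way, points being positive. Then
\[
C_k=\bigoplus_{\dim V=k}\PP(V)
\]
is the usual group of integral polyhedral $k$-chains, see \cite[Chapter V]{whitney}. It is generated by the oriented simplices $\langle x_0,\dots,x_k\rangle$, where a simplex with affinely dependent vertices is zero. The boundary operator satisfies
\begin{equation}\label{eq:bdry}
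\partial\langle x_0,\dots,x_k\rangle=\sum_{i=0}^k(-1)^i\langle x_0,\dots,\widehat{x_i},\dots,x_k\rangle
\end{equation}
for all $x_0,\dots,x_k$. With the map $C_0\to\Z$ that sums the coefficients, we get a sequence of $\G$-modules
\begin{equation}\label{eq:complex}
0\to C_d\to C_{d-1}\to\dots\to C_0\to\Z\to0.
\end{equation}
It is exact, because a cycle is the boundary of the cone over it.

\subsection{Hadwiger invariants}\label{sec:had}
If $f\in\PP(V)$ and $U$ is a hyperplane in $V$, let $\partial_Uf\in\PP(U)$ be the component of $\partial f$ in $U$. Up to a sign depending only on the directions of $U$ and $V$, it is the jump of $f$ across $U$.

A \emph{$k$-flag} $\Phi$, where $0\leq k\leq d-1$, is a sequence $V_k\subset\dots\subset V_{d-1}\subset V_d=\R^d$ of affine subspaces with $\dim V_j=j$. For $f\in\PP(\R^d)$ put
\[
\omega_\Phi(f)=\int_{V_k}\partial_{V_k}\cdots\partial_{V_{d-1}}f,\qquad
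H_\Phi(f,\G)=\sum_\Psi\omega_\Psi(f),
\]
where $\Psi$ ranges over the distinct translates of $\Phi$ by vectors of $\G$. If $f$ is the indicator function of a convex polytope which has faces $F_j$ spanning $V_j$ for all $j$, then $\omega_\Phi(f)$ is the signed volume of $F_k$; if there are no such faces, it is zero. Thus $H_\Phi(S,\G):=H_\Phi(\1_S,\G)$ is the invariant of \cite[\S5]{GL}, up to a sign depending only on $\Phi$.

It will be useful to postpone the integration. For a hyperplane $U$ in $V$, define a homomorphism
\[
\rho_U:\PB(V)\to\PB(U),\qquad \rho_U[f]=\sum_{\gamma\in\G_V/\G_U}[\tau_{-\gamma}\,\partial_{U+\gamma}f].
\]
The sum is finite, does not depend on the coset representatives, and is unchanged when $f$ is translated by an element of $\G_V$. Put $\rho_\Phi=\rho_{V_k}\circ\dots\circ\rho_{V_{d-1}}$. The sums of representatives of the successive quotients $\G_{V_{j+1}}/\G_{V_j}$ represent $\G/\G_{V_k}$, so
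\begin{equation}\label{eq:Hrho}
H_\Phi(f,\G)=\vol\rho_\Phi[f].
\end{equation}
Finally, let
\[
K(V)=\{z\in\PB(V):\rho_Uz=0\text{ for every hyperplane $U$ in $V$}\}.
\]

\begin{lemma}\label{lem:induct}
Suppose that $\vol$ is injective on $K(V)$ whenever $1\leq\dim V\leq d-1$. Then $H_\Phi(f,\G)=0$ for all flags $\Phi$ if and only if $[f]\in K(\R^d)$.
\end{lemma}

\begin{proof}
The ``if'' part follows from \eqref{eq:Hrho}. Conversely, assume that all the invariants of $f$ vanish. We show by induction on $k$ that $\rho_\Phi[f]=0$ for all $k$-flags $\Phi$. For $k=0$ this is \eqref{eq:Hrho}. If it holds for $(k-1)$-flags and $\Phi$ is a $k$-flag, then $\rho_\Phi[f]\in K(V_k)$. This element has volume zero by \eqref{eq:Hrho}, so it vanishes. The case $k=d-1$ says that $[f]\in K(\R^d)$.
\end{proof}

\subsection{Group homology}
We write $\HH_q(\G,M)$ for the homology of the abstract group $\G$ with coefficients in a $\G$-module $M$. The following facts can be found in \cite[Chapters III and V]{brown}.

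The group $\HH_0(\G,M)$ is the quotient $M_\G$ of $M$ by the subgroup generated by the elements $m-\gamma m$. A short exact sequence of modules gives a long exact sequence in homology, which is natural in the group and the modules. If $M$ is the direct sum, over $\gamma\in\G/\G'$, of the translates $\gamma M'$ of a $\G'$-submodule $M'$, then the inclusions induce an isomorphism $\HH_q(\G',M')\cong\HH_q(\G,M)$ (Shapiro's lemma). Also, $\HH_q(\G,M)$ is the direct limit of $\HH_q(L,M)$ over the finitely generated subgroups $L\subset\G$.

Since $\G$ is abelian and torsion-free, there is a natural isomorphism $\ext^q\G\cong\HH_q(\G,\Z)$, see \cite[Theorem V.6.4]{brown}. In the standard resolution $E_*$ of $\Z$, where $E_q$ is the free abelian group on $\G^{q+1}$, it sends $u_1\wedge\dots\wedge u_q$ to the class of
\begin{equation}\label{eq:shuffle}
\sum_{\sigma}\sgn(\sigma)\,\big(0,\;u_{\sigma(1)},\;u_{\sigma(1)}+u_{\sigma(2)},\;\dots,\;u_1+\dots+u_q\big),
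\end{equation}
where $\sigma$ runs over the permutations of $\{1,\dots,q\}$.

\section{Polytopes with vanishing Hadwiger invariants}\label{sec:kernel}

In this section we compute the group $K(\R^d)$ and deduce Theorem \ref{thm:poly}. Let $P(u_1,\dots,u_d)$ denote the parallelepiped spanned by $u_1,\dots,u_d$.

\subsection{The main computation}

\begin{proposition}\label{prop:main}
Suppose that every finitely generated subgroup of $\G_V$ is discrete whenever $\dim V\leq d-2$. Then there is an isomorphism $\delta:D(\G)\to K(\R^d)$ such that
\begin{equation}\label{eq:delta}
\delta(u_1\wedge\dots\wedge u_d)=\sgn\det(u_1,\dots,u_d)\cdot[P(u_1,\dots,u_d)].
\end{equation}
In particular $\vol\circ\,\delta=\det$.
\end{proposition}

Observe that the hypothesis holds for every $\G$ when $d\leq2$.

\begin{proof}
By Shapiro's lemma,
\begin{equation}\label{eq:shapiro}
\HH_q(\G,C_k)=\bigoplus_V\HH_q(\G_V,\PP(V)),
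\end{equation}
where $V$ runs over representatives of the $\G$-orbits of $k$-dimensional affine subspaces. For $q=0$ and $k=d-1$ this shows that $K(\R^d)$ is the kernel of the map $(C_d)_\G\to(C_{d-1})_\G$ induced by $\partial$.

Let $k\leq d-2$ and $q\geq1$. A finitely generated subgroup $L$ of $\G_V$ is discrete, so \eqref{eq:induced} and Shapiro's lemma give $\HH_q(L,\PP(V))=0$. Passing to the direct limit and using \eqref{eq:shapiro}, we get
\begin{equation}\label{eq:acyclic}
\HH_q(\G,C_k)=0\qquad(q\geq1,\ k\leq d-2).
\end{equation}

Let $B_k\subset C_k$ be the kernel of the map leaving $C_k$ in \eqref{eq:complex}, and let $B_{-1}=\Z$. Then $\partial$ identifies $C_d$ with $B_{d-1}$, and we have exact sequences
\begin{equation}\label{eq:short}
0\to B_k\to C_k\to B_{k-1}\to0\qquad(0\leq k\leq d-1).
\end{equation}
By \eqref{eq:acyclic}, the connecting homomorphisms for $k\leq d-2$ are isomorphisms
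\begin{equation}\label{eq:shift}
\ext^d\G=\HH_d(\G,B_{-1})\cong\HH_{d-1}(\G,B_0)\cong\dots\cong\HH_1(\G,B_{d-2}).
\end{equation}
The sequence \eqref{eq:short} with $k=d-1$ therefore gives an exact sequence
\begin{equation}\label{eq:exact}
\HH_1(\G,C_{d-1})\xrightarrow{\ \iota\ }\ext^d\G\xrightarrow{\ \delta\ }K(\R^d)\to0.
\end{equation}
It remains to identify the image of $\iota$ and the map $\delta$.

Let $W$ be a hyperplane. The chains contained in $W$ form an exact complex of $\G_W$-modules, whose top term $\PP(W)$ is identified by $\partial$ with the group of $(d-2)$-cycles in $W$ (with $\Z$, if $d=1$). The proof of \eqref{eq:acyclic} applies to this complex. Hence the same connecting homomorphisms as in \eqref{eq:shift} give
\[
\ext^d\G_W\cong\HH_1(\G_W,\PP(W)).
\]
By naturality, the restriction of $\iota$ to this summand of \eqref{eq:shapiro} is the map $\ext^d\G_W\to\ext^d\G$ induced by the inclusion. Now $d$ vectors are linearly dependent over $\R$ exactly when they are all parallel to some hyperplane. Thus the image of $\iota$ is $N(\G)$.

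Finally, by \eqref{eq:bdry}, the rule $(\gamma_0,\dots,\gamma_k)\mapsto\langle\gamma_0,\dots,\gamma_k\rangle$ defines a $\G$-equivariant chain map $\varphi:E_*\to C_*$ over the identity of $\Z$. It maps the short exact sequences of cycles of $E_*$ to the sequences \eqref{eq:short}. For $E_*$, the composition of the $d$ connecting homomorphisms takes the homology class of $z\in E_d$ to the class of $\pm\partial z$, where the sign depends only on $d$. By naturality, $\delta$ takes the class of $z$ to $\pm[\varphi(z)]$, and we may normalize the sign to be positive. Let $z$ be the chain \eqref{eq:shuffle} with $q=d$. If $u_1,\dots,u_d$ are dependent over $\R$ then $\varphi(z)=0$. Otherwise the $d!$ simplices in $\varphi(z)$ triangulate $P(u_1,\dots,u_d)$, and each of them enters with the sign of $\det(u_1,\dots,u_d)$. This proves \eqref{eq:delta}.
\end{proof}

\subsection{Groups in general position}
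We shall use the fact that the exterior powers of a torsion-free abelian group are torsion-free, being direct limits of free groups.

\begin{lemma}\label{lem:gp}
Suppose that $\G$ has rank at least $d$, and that every nonzero product $u_1\wedge\dots\wedge u_d$ in $\ext^d\G$ has nonzero determinant. Then $\G$ is in general position and $N(\G)=0$.
\end{lemma}

\begin{proof}
Any $k\leq d$ vectors of $\G$ which are independent over $\Q$ can be completed to $d$ such vectors. Their product is nonzero, so they are independent over $\R$. The assertion $N(\G)=0$ is the hypothesis itself.
\end{proof}

\begin{proposition}\label{prop:kernel}
Suppose that $d=2$, or that $\G$ is in general position. Then Proposition \ref{prop:main} applies to $\G$, and $f\in\PP(\R^d)$ has vanishing Hadwiger invariants if and only if $[f]\in K(\R^d)$. If $\G$ is in general position, then all the finitely generated subgroups of $\G_V$ are discrete for every $V\neq\R^d$.
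\end{proposition}

\begin{proof}
Let $\G$ be in general position and $\dim V=k\leq d-1$. Any $k+1$ vectors of $\G_V$ are dependent over $\R$, hence over $\Q$. So $\G_V$ has rank at most $k$. A basis of a finitely generated subgroup of $\G_V$ is then independent over $\R$, and this subgroup is discrete. In particular, the hypothesis of Proposition \ref{prop:main} holds.

By Lemma \ref{lem:induct}, it remains to check that $\vol$ is injective on $K(V)$ for $1\leq k\leq d-1$. After a translation we may apply Proposition \ref{prop:main} to the group $\G_V$ in the space $V$. It is therefore enough to show that the $k$-dimensional determinant is injective on $\ext^k\G_V$. For $k=1$ this is obvious, which settles the case $d=2$. If $\G$ is in general position, then $\ext^k\G_V$ is torsion-free of rank at most one. If it is nonzero, then $\G_V$ contains $k$ vectors independent over $\Q$, and their determinant is nonzero. A nonzero homomorphism from a torsion-free group of rank one to $\R$ is injective.
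\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}\label{sec:proof1}
Take $\G=\Ga$. It is freely generated by $\alpha$ and the standard basis vectors $e_1,\dots,e_d$. The determinants of the corresponding $d+1$ basis elements of $\ext^d\G$ are $1,\alpha_1,\dots,\alpha_d$, up to sign. Hence $\det$ is injective on $\ext^d\G$, and $\G$ is in general position by Lemma \ref{lem:gp}.

By Proposition \ref{prop:kernel}, condition (ii) is equivalent to $[S]\in K(\R^d)$, and the group $\G_W$ is discrete for every hyperplane $W$. By Lemma \ref{lem:period}, $\rho_W[S]=0$ if and only if
\[
\sum_{\gamma\in\G}(\partial_{W+\gamma}\1_S)(x+\gamma)=0\qquad\text{for a.e.\ }x\in W.
\]
Up to sign, the left side is the difference of the two numbers in (iii). These numbers are finite because $\G_W$ is discrete. So (ii) and (iii) are equivalent.

Condition (i) implies (ii) by Theorem \ref{thm:GL}(iii). Conversely, let $[S]\in K(\R^d)$. By Proposition \ref{prop:main} there is a finite representation
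\[
\1_S=\sum_j\pm\1_{P_j}+\sum_i(f_i-\tau_{\gamma_i}f_i)\quad\text{a.e.,}
\]
where the $P_j$ are parallelepipeds spanned by vectors of $\G$, $f_i\in\PP(\R^d)$ and $\gamma_i\in\G$. Sum this identity over the translates by $\Z^d$. Each $P_j$ is a BRS by Theorem \ref{thm:GL}(ii). Each of the other terms becomes $h(x)-h(x-m\alpha)$, with $h$ bounded and $m\in\Z$. This function has mean zero, and its sums along an orbit telescope and are bounded by $2|m|\,\|h\|_\infty$. Hence $S$ is a BRS. \qed

\section{Convex sets of bounded remainder}\label{sec:convex}

Here we prove Theorems \ref{thm:riemann} and \ref{thm:local}, and combine the latter with Theorem \ref{thm:poly} to obtain Theorem \ref{thm:convex}.

\subsection{Proof of Theorem \ref{thm:riemann}}
The proof is a variant of the oscillation argument used for the Gottschalk--Hedlund theorem \cite{GH}. Let $g$ be a bounded transfer function for $f$, given by Theorem \ref{thm:GL}(i). Let $g^*(x)$ and $g_*(x)$ be the limits, as $r\to0$, of the essential supremum and infimum of $g$ on the ball of radius $r$ about $x$. Then $g^*$ is upper semicontinuous, $g_*$ is lower semicontinuous, $g_*\leq g^*$ everywhere, and $g_*\leq g\leq g^*$ a.e.

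At each continuity point $x$ of $f$, and hence a.e., we have
\[
g^*(x)-g^*(x-\alpha)=f(x)-\textstyle\int f.
\]
So $g^*-g$ is invariant under the rotation, and by ergodicity it is a.e.\ equal to a constant $c\geq0$. Since $g^*\leq\operatorname{ess\,sup}g$ everywhere, $c=0$. In the same way $g_*=g$ a.e. The function $g^*$ is continuous at each point where $g^*=g_*$. It is therefore a Riemann integrable transfer function. \qed

\subsection{Proof of Theorem \ref{thm:local}}
Write $F_n(x)=\sum_{k=1}^n\chi_S(x+k\alpha)$. Suppose that $S$ is a BRS, and let $g$ be a Riemann integrable transfer function for $\chi_S$. Choose an open ball $O$, centered at a continuity point of $g$, on which the oscillation of $g$ is less than $1/2$. On $O\cap(O-n\alpha)$ the function
\[
F_n(x)=n\mes S+g(x+n\alpha)-g(x)
\]
takes its values, a.e., in an interval of length less than $1$. Being integer-valued, it is a.e.\ constant there.

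For the converse we recover the transfer function from its gradient, as is done for parallelepipeds in \cite[\S3]{GL}. Regard all sets and functions on $\T^d$ as periodic ones on $\R^d$. The open sets $O_m=O+m\alpha$, $m\geq1$, cover $\R^d$. On $O_m$ define
\[
G_m(x)=\sum_{k=0}^{m-1}\chi_S(x-k\alpha).
\]
If $m<m'$ then $G_{m'}(x)-G_m(x)=F_{m'-m}(x-m'\alpha)$, and by hypothesis this is locally constant on $O_m\cap O_{m'}$. So the distributional gradients of the $G_m$ fit together to a curl-free field on $\R^d$. This field is the gradient of a distribution $G$. On each $O_m$ the difference $G-G_m$ is locally constant, and hence $G$ is a locally bounded function.

The gradient of $G$ is periodic, so subtracting a linear function from $G$ we obtain a periodic, and therefore bounded, function $g$. On $O_{m+1}$ we have $G_{m+1}(x)-G_m(x-\alpha)=\chi_S(x)$. The sets $O_{m+1}$ also cover $\R^d$, so $\chi_S(x)-g(x)+g(x-\alpha)$ is a.e.\ constant. Integration shows that the constant is $\mes S$. Thus $S$ is a BRS by Theorem \ref{thm:GL}(i). \qed

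\subsection{Reduction to polytopes}
The next proof follows the classical reason why a convex tile is a polytope.

\begin{lemma}\label{lem:polytope}
If a convex body $S$ is a BRS, then it is a polytope.
\end{lemma}

\begin{proof}
We may assume that $d\geq2$. Let $O$ be as in Theorem \ref{thm:local}, and let $p\in\partial S$. Choose integers $a<0\leq b$ such that $p+a\alpha$ and $p+b\alpha$ belong to $O$ modulo $\Z^d$. Then $\sum_{k=a+1}^b\chi_S(x+k\alpha)$ is a.e.\ constant on an open ball $\Omega$ about $p$. On $\Omega$ this function equals $\sum_j\1_{S_j}$, where the $S_j$ are finitely many translates of $S$, one of which is $S$ itself.

The boundary points of a convex body at which the supporting hyperplane is not unique form a set of $(d-1)$-dimensional measure zero \cite[\S2.2]{schneider}. Hence there is a dense set of points $y\in\partial S\cap\Omega$ at which every $S_j$ with $y\in\partial S_j$ has a unique supporting hyperplane. For such a point, as $\varepsilon\to0^+$, the function $x\mapsto\1_{S_j}(y+\varepsilon x)$ tends a.e.\ to the indicator function of a half-space if $y\in\partial S_j$, and to a constant otherwise. The sum of the limits is a.e.\ constant. So the jump of the half-space belonging to $S$ must be cancelled, and some $S_j$ has the opposite outer normal at $y$. In particular, $y\in S\cap S_j$, and $S$ and $S_j$ have disjoint interiors.

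For each $j$ such that $S$ and $S_j$ have disjoint interiors, fix a hyperplane separating them. It contains $S\cap S_j$. These finitely many hyperplanes cover a dense subset of $\partial S\cap\Omega$, and therefore all of it. By compactness, $\partial S$ is covered by finitely many hyperplanes. The interior of each cell into which they divide $\R^d$ lies either inside or outside $S$. Thus $S$ is a polytope.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:convex} and Corollary \ref{cor:vertices}}
By Lemma \ref{lem:polytope} and Theorem \ref{thm:GL}(iv), we need only consider a centrally symmetric convex polytope $S$ with centrally symmetric facets. By \S\ref{sec:proof1}, $S$ is a BRS if and only if $\rho_W[S]=0$ for every hyperplane $W$, and it suffices to check the hyperplanes of the facets.

Let $W$ be the hyperplane of $F$. The opposite facet $F'$ is the only other one parallel to $W$. If no $\gamma\in\Ga$ carries $F'$ into $W$, then $\rho_W[S]=\pm[F]\neq0$. If $F'+\gamma\subset W$, then $\rho_W[S]=\pm([F]-[F'+\gamma])$, and by Lemma \ref{lem:period} this vanishes exactly when \eqref{eq:facets} holds. This proves Theorem \ref{thm:convex}.

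Composing the central symmetries of $F$ and of $S$, we see that $F'$ is a translate of $F$. If the vertices of $S$ lie in $\Ga$, then so does the translation vector. We can then take $F'+\gamma=F$ in \eqref{eq:facets}, and Corollary \ref{cor:vertices} follows. \qed

\section{Completeness of Hadwiger invariants}\label{sec:complete}

We now return to an arbitrary subgroup $\G$. We first show that equality of classes in $\PB(\R^d)$ yields a dissection, and then prove Theorems \ref{thm:complete} and \ref{thm:counter}.

\subsection{Cancellation}
We write $A\sim B$ for $\G$-equidecomposability. This relation extends to formal disjoint unions $A_1\sqcup\dots\sqcup A_n$ of polytopes, which we think of as lying in separate copies of $\R^d$. Two such unions with the same sum of indicator functions are equidecomposable, as one sees by cutting along the hyperplanes of all the facets.

\begin{lemma}\label{lem:cancel}
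Suppose that $d=2$, or that $\G$ is in general position. If $A,B$ are polytopes with $[A]=[B]$ in $\PB(\R^d)$, then $A\sim B$.
\end{lemma}

\begin{proof}
We have $\1_A-\1_B=\sum_j(\1_{C_j+\gamma_j}-\1_{C_j})$ for finitely many polytopes $C_j$ and vectors $\gamma_j\in\G$. So we may assume that $\G$ is finitely generated, and
\begin{equation}\label{eq:stable}
A\sqcup C\sim B\sqcup C,\qquad C=\textstyle\bigsqcup_jC_j.
\end{equation}
The connected component of $0$ in the closure of $\G$ is a linear subspace $U$. It is open in this closure, so $\G_U$ is dense in $U$. If $\G$ is in general position, then $U=\{0\}$ or $U=\R^d$ by Proposition \ref{prop:kernel}. There are thus three cases.

\emph{Case 1: $\G$ is discrete.} Cut $A$ and $B$ along the translates of a fundamental domain $Q$, and move the pieces into $Q$. By Lemma \ref{lem:period}, the two resulting unions have the same sum of indicator functions.

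\emph{Case 2: $\G$ is dense.} This is Zylev's argument \cite{zylev}. First, if $\vol X<\vol Y$ then $Y\sim X\sqcup E$ for some $E$. Indeed, $X$ can be covered by a finite number of small cubes such that $Y$ contains the same number of disjoint, slightly larger cubes, and by density each small cube can be moved into a larger one.

We may assume that $\vol A>0$. Cutting $C$ into small pieces and cancelling them one at a time, we reduce to the case where $2\vol C<\vol A$ in \eqref{eq:stable}. Let $A'$ be the part of $A$ which the equidecomposition \eqref{eq:stable} carries into $B$, and let $B'$ be its image. Then
\[
A'\sim B',\qquad(A\setminus A')\sqcup C\sim(B\setminus B')\sqcup C.
\]
Since $\vol A'\geq\vol A-\vol C>\vol C$, we have $A'\sim C\sqcup E$ for some $E$. Hence
\[
A\sim(A\setminus A')\sqcup C\sqcup E\sim(B\setminus B')\sqcup C\sqcup E\sim(B\setminus B')\sqcup B'\sim B.
\]

\emph{Case 3: $d=2$ and $U$ is a line.} Choose coordinates $(x,y)$ in which $U$ is the $x$-axis. The $y$-coordinates of the elements of $\G$ form a discrete group. If it is $h\Z$ with $h>0$, choose $v\in\G$ with $y$-coordinate $h$. Cut all the polygons along the lines $y\in h\Z$, and move the pieces into the strip $0\leq y\leq h$ by multiples of $v$. This operation turns translations from $\G$ into translations from $\G_U$. So we may assume that $\G$ is a dense subgroup of $U$.

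The relations $[A]=[B]$ and $A\sim B$ now pass to the parts of $A$ and $B$ in any horizontal strip. By compactness, it is enough to show that for each $y_0$ the parts in a sufficiently thin strip $y_0\leq y\leq y_0+\varepsilon$ are equidecomposable; the strips below $y_0$ are treated in the same way. Take $y_0=0$. For a polygon $X$, let $w(X)$ be the limit as $y\to0^+$ of the length of its horizontal section. This is an additive invariant, and $w(A)=w(B)$.

If $w(A)>0$, we repeat Case 2 with $w$ in place of $\vol$, decreasing $\varepsilon$ finitely many times. This is possible since vertical cuts produce pieces with small $w$, and since the comparison of $X$ with $Y$ works in a thin strip when $w(X)<w(Y)$, using rectangles of height $\varepsilon$ instead of cubes.

If $w(A)=0$, then for small $\varepsilon$ the two parts are unions of triangles with apex on $y=0$ and base on $y=\varepsilon$. Translate the triangles so that apexes in the same $\G$-orbit coincide. Let $f$ be the sum of the indicator functions of the triangles from $A$, minus the sum for $B$, so that $[f]=0$. If $\ell$ is a non-horizontal line through an apex, then $\G_\ell=\{0\}$, and no other $\G$-translate of $\ell$ passes through an apex. Hence $\partial_\ell f=\rho_\ell[f]=0$. Thus $f$ has no jumps across non-horizontal lines, so $f=0$, and the two parts are equidecomposable.
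\end{proof}

\subsection{Proof of Theorem \ref{thm:complete}}
By Propositions \ref{prop:main} and \ref{prop:kernel}, the classes in $\PB(\R^d)$ with zero volume and vanishing Hadwiger invariants are exactly the images under the isomorphism $\delta$ of the elements of $\ker(\det)\subset D(\G)$.

If this kernel is trivial, then two polytopes with the same volume and invariants have the same class, and they are equidecomposable by Lemma \ref{lem:cancel}. Otherwise, take $\xi\neq0$ in the kernel and write $\delta(\xi)=\sum_i[A_i]-\sum_j[B_j]$ with polytopes $A_i,B_j$. As $\G\neq\{0\}$, we may translate these polytopes by vectors of $\G$ so that they become disjoint. Then $\bigcup A_i$ and $\bigcup B_j$ have the same volume and invariants but different classes, so they are not equidecomposable. \qed

\begin{proof}[Proof of Corollary \ref{cor:complete}]
By Kronecker's theorem, a group as in (i) is the image of some $\Ga$ under an invertible linear map. So $\det$ is injective on $\ext^d\G$ by \S\ref{sec:proof1}. The same is true in (ii): the $d\times d$ minors of a $d\times n$ matrix are linearly independent polynomials, so their values are almost always independent over $\Q$. In both cases Lemma \ref{lem:gp} and Theorem \ref{thm:complete} apply.

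In (iii), we have $ax\wedge x=0$ in $D(\G)$ for $a\in R$ and $x\in\G$. Replacing $x$ by $x+y$ gives $ax\wedge y=x\wedge ay$. Hence every element of $D(\G)$ has the form $cu\wedge v$ with $c\in R$, and $\det$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}(i)}
Choose $\alpha,\beta\in\R^d$ with $\alpha_1=\beta_2=t>0$, such that $t$ and the other $2d-2$ coordinates are algebraically independent. The group $\G=\Z^d+\Z\alpha+\Z\beta$ is dense and has rank $d+2$. Up to sign, the determinants of the basis elements of $\ext^d\G$ are
\[
1,\qquad\alpha_i,\qquad\beta_i,\qquad\alpha_i\beta_j-\alpha_j\beta_i\quad(i<j).
\]
The monomials $\alpha_i\beta_j$, $i\neq j$, are distinct, so the only linear relation over $\Q$ in this list is $\alpha_1=\beta_2$. (This is also true for $\alpha=(\sqrt2,\sqrt3)$, $\beta=(\sqrt5,\sqrt2)$, so the argument covers the example in the introduction.) The kernel of $\det$ on $\ext^d\G$ is therefore generated by
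\[
\xi=(\alpha\wedge e_2-e_1\wedge\beta)\wedge e_3\wedge\dots\wedge e_d.
\]
The vectors $x\in\G\otimes\Q$ with $x\wedge\xi=0$ form the span of $e_3,\dots,e_d$, which has dimension $d-2$. So no nonzero multiple of $\xi$ is a product of $d$ vectors. By Lemma \ref{lem:gp}, $\G$ is in general position and $\xi\neq0$ in $D(\G)$. By Theorem \ref{thm:complete} the Hadwiger invariants are not complete.

To be explicit, $P(\alpha,e_2,\dots,e_d)$ and $A=[0,t]\times[0,1]^{d-1}$ both tile the slab $0\leq x_1\leq t$ by translations along $\Z e_2+\dots+\Z e_d$, so they have the same class. Likewise $P(e_1,\beta,e_3,\dots,e_d)$ has the class of $B=[0,1]\times[0,t]\times[0,1]^{d-2}$. Thus $[A]-[B]=\delta(\xi)\neq0$, and the boxes $A,B$ form a counterexample. \qed

\subsection{Proof of Theorem \ref{thm:counter}(ii)}
First let $d=2$, and let $\G_0$ be generated by
\[
u_1=(2,0),\quad u_2=(2\sqrt2,0),\quad u_3=(1,1),\quad u_4=(\sqrt2,\sqrt3).
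\]
These vectors are independent over $\Q$. The group is dense, since it also contains $2u_3-u_1=(0,2)$ and $2u_4-u_2=(0,2\sqrt3)$. The products $u_{ij}=u_i\wedge u_j$ with $ij=12,13,14,23,24,34$ have determinants
\[
0,\quad2,\quad2\sqrt3,\quad2\sqrt2,\quad2\sqrt6,\quad\sqrt3-\sqrt2
\]
respectively. So the kernel of $\det$ on $\ext^2\G_0$ is freely generated by $u_{12}$ and
\[
\xi=u_{23}-u_{14}+2u_{34}=u_3\wedge(2u_4-u_2)-u_1\wedge u_4.
\]
If $\eta=su_{12}+t\xi$ is a product of two vectors, then $\eta\wedge\eta=0$, which reads $2st-t^2=0$. Hence $t$ is even, and it follows that $\xi\notin N(\G_0)$. On the other hand,
\[
2\xi=(2u_3-u_1)\wedge(2u_4-u_2)-u_1\wedge u_2\in N(\G_0).
\]
Thus $\xi$ has order two in $D(\G_0)$. Put
\[
A=[0,1]\times[0,2\sqrt3],\qquad B=[0,2]\times[0,\sqrt3].
\]
By the slab argument used above, $[A]=[P(u_3,2u_4-u_2)]$ and $[B]=[P(u_1,u_4)]$. By Proposition \ref{prop:main}, $[A]-[B]=\delta(\xi)$ has order two. So $A\not\sim B$, while $A\sqcup A\sim B\sqcup B$ by Lemma \ref{lem:cancel}.

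For $d\geq3$, take $\G=\G_0\times(\Z+\Z\sqrt2)^{d-2}$ and the boxes $A\times I$, $B\times I$, where $I=[0,\frac12]^{d-2}$. Two copies of the first box are equidecomposable to two copies of the second, by the planar case. Let $\Phi$ be the $2$-flag with $V_j=\R^j\times\{0\}$. Since $\frac12\notin\Z+\Z\sqrt2$, only the face $x_{j+1}=0$ contributes to $\rho_{V_j}$ at each step. Hence
\[
\rho_\Phi\big([A\times I]-[B\times I]\big)=\pm([A]-[B])\neq0,
\]
and the two boxes are not $\G$-equidecomposable. \qed

\section{Remarks}\label{sec:remarks}

\subsection{}
Let $A,B$ be two polytopes of the same volume. By \cite[Theorem 7.1]{GL} and the comment following it, the sums $\sum_{k=0}^{n-1}(\chi_A-\chi_B)(x+k\alpha)$ are a.e.\ bounded by a constant exactly when $A$ and $B$ are $\Ga$-equidecomposable. By Corollary \ref{cor:complete}(i), this happens if and only if $H_\Phi(A,\Ga)=H_\Phi(B,\Ga)$ for all $\Phi$. This is the converse of \cite[Theorem 7.2]{GL}.

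\subsection{}
The phenomenon of Theorem \ref{thm:counter}(ii) cannot occur for a group in general position. In that case $N(\G)=0$, so $\delta^{-1}$ embeds $K(\R^d)$ into $(\ext^d\G)\otimes\Q$. As the latter group is divisible, the embedding extends to a homomorphism $\theta$ on $\PB(\R^d)$. By Proposition \ref{prop:kernel} and Lemma \ref{lem:cancel}, the invariants $H_\Phi$ together with $\theta$ form a complete system. So if $\G$ has finite rank $n$, it is enough to add $\binom nd$ rational-valued invariants.

\subsection{}
We have not obtained a criterion for completeness when $d\geq3$ and $\G$ is not in general position. For such groups the vanishing \eqref{eq:acyclic} may fail, and further homology groups enter the computation of $K(\R^d)$. In particular, Theorem \ref{thm:complete} contains the results of \cite{HG} and \cite{LL} on completeness, but not the theorem of Jessen--Thorup and Sah for $d\geq3$. A natural test case is $\G=R^d$ for a subring $R\subset\R$, such as $\Z[\frac{1+\sqrt5}{2}]^3$.

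\end{document}
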